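\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\X{{\mathfrak X}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sK{{\cal K}}
\def\ind{{\bf 1}}
\def\wh{\widehat}
\def\ol{\overline}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large \bf A short proof of uniqueness and minimality of the Martin kernel at accessible points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Song and Vondra\v{c}ek proved, for a class of purely discontinuous Feller processes in metric measure spaces, that an accessible boundary point of an open set, finite or infinite, carries a single Martin boundary point, which is minimal. We give a short proof that treats both kinds of points together. It uses no oscillation reduction, no Martin representation and no boundary maximum principle. It also shows that the extra hypotheses previously imposed for harmonicity and minimality can be dropped.
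\end{abstract}

\section{Introduction and setup}\label{s:intro}

Kunita and Watanabe \cite{KW} constructed the Martin boundary of a transient Markov process. For the isotropic stable process, it was identified with the Euclidean boundary for bounded Lipschitz domains in \cite{B99, CS} and for $\kappa$-fat sets in \cite{SW}. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} treated arbitrary open sets and found that the minimal points are the accessible ones. Building on the boundary Harnack inequality of \cite{BKuK}, Kim, Song and Vondra\v{c}ek \cite{KSV} proved uniqueness and minimality at accessible points, including infinity, for Feller processes in metric measure spaces. Juszczyszyn and Kwa\'snicki \cite{JK} independently obtained such results for bounded sets. For inaccessible points, which we do not consider, see \cite{JK, KSV3}.

In \cite{BKK, JK, KSV}, uniqueness comes from an oscillation reduction argument that goes back to \cite{B97}, and minimality is a separate step. The purpose of this paper is to derive both from one fact: a certain cone of harmonic functions is a half-line.

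We work in the setting of \cite{KSV}. Let $(\X,d)$ be a metric space whose bounded closed subsets are compact, and let $m$ be a $\sigma$-finite Borel measure with full support. We write $\ol B(x,r)$ for the closure of the open ball $B(x,r)$. The next two assumptions are always in force.

\smallskip\noindent
\textbf{Assumption A:} $X$ and $\wh X$ are Hunt processes on $\X$ in strong duality with respect to $m$. Both semigroups are Feller and strongly Feller, and semi-polar sets are polar.

\smallskip\noindent
\textbf{Assumption C:} $X$ and $\wh X$ have L\'evy systems $(j(x,y)m(dy),dt)$ and $(\wh j(x,y)m(dy),dt)$, where $j(x,y)=\wh j(y,x)>0$ for $x\ne y$.

\smallskip
Hats refer to the dual process. For an open set $W$, let $\tau_W=\inf\{t>0: X_t\notin W\}$, and let $X^W$ be the process killed at $\tau_W$. Its Green function $G_W(x,y)=\wh G_W(y,x)$ is set to zero off $W\times W$, and $G_Wf(x)=\int G_W(x,y)f(y)\,m(dy)$. The L\'evy system gives
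\begin{equation}\label{e:exit}
\P_x(X_{\tau_W}\in dy)=P_W(x,y)\,m(dy)\quad\text{on }\X\setminus\ol W,\qquad x\in W,
\end{equation}
where $P_W(x,y):=\int_W G_W(x,v)j(v,y)\,m(dv)$.

We fix an open set $D$ which is Greenian, meaning that $G_D$ is finite off the diagonal. Then $X^D$ is transient: $0<G_Dg<\infty$ on $D$ for some $g\ge0$. A function $f\ge0$ is \emph{regular harmonic} in $W$ if $f(x)=\E_x f(X_{\tau_W})$ for all $x\in W$. Functions on $D$ are extended by zero. Such a function $h:D\to[0,\infty)$ is \emph{harmonic} with respect to $X^D$ if it is regular harmonic in every open set with compact closure in $D$. It is \emph{minimal} if, in addition, each non-negative harmonic function below $h$ is a multiple of $h$.

The local assumptions involve a point $z_0\in\X$ and a number $R>0$.

\smallskip\noindent
\textbf{Assumption C1}$(z_0,R)$: If $0<r_1<r_2<R$, then
\begin{equation}\label{e:C}
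j(x,y)\asymp j(z_0,y),\quad \wh j(x,y)\asymp\wh j(z_0,y),\qquad x\in B(z_0,r_1),\ y\notin B(z_0,r_2),
\end{equation}
with constants that depend on the radii only through $r_2/r_1$.

\smallskip\noindent
\textbf{Assumption C2}$(z_0,R)$: The same is true for $R\le r_1<r_2$.

\smallskip\noindent
\textbf{Assumption F1}$(z_0,R)$ \textbf{for} $\wh X$: Let $0<r<R$, let $W\subset B(z_0,r)$ be open, and let $f\ge0$ be regular harmonic in $W$ for $\wh X$ and zero on $B(z_0,r)\setminus W$. Then, with constants independent of $r$, $W$ and $f$,
$$
f(y)\asymp \wh\E_y[\wh\tau_W]\int_{\ol B(z_0,r/3)^c}\wh j(z_0,v)f(v)\,m(dv),\qquad y\in W\cap B(z_0,r/8).
$$

\noindent
\textbf{Assumption F2}$(z_0,R)$ \textbf{for} $\wh X$: Let $r\ge R$, let $W\subset\ol B(z_0,r)^c$ be open and unbounded, and let $f\ge0$ be regular harmonic in $W$ for $\wh X$ and zero on $\ol B(z_0,r)^c\setminus W$. Then, with constants independent of $r$, $W$ and $f$,
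$$
f(y)\asymp \wh P_W(y,z_0)\int_{B(z_0,3r)}f(v)\,m(dv),\qquad y\in W\setminus\ol B(z_0,8r).
$$

We have stated only the special cases of \textbf{F1} and \textbf{F2} that we need, so the versions assumed in \cite{KSV} imply ours. Processes that satisfy them are given in \cite{KSV1}.

A point $z_0\in\partial D$ is \emph{accessible} from $D$ if $P_D(x,z_0)=\infty$ for all $x\in D$. If $D$ is unbounded, $\infty$ is \emph{accessible} from $D$ if $\E_x\tau_D=\infty$ for all $x\in D$. Put $\partial^*D=\partial D$ for bounded $D$ and $\partial^*D=\partial D\cup\{\infty\}$ for unbounded $D$, with the topology of the one-point compactification of $\X$.

Fix $x_0\in D$ and let $M_D(x,y)=G_D(x,y)/G_D(x_0,y)$ for $y\in D\setminus\{x_0\}$. Let $\partial_MD$ be the Martin boundary of $X^D$, whose properties are recalled in Section \ref{s:martin}. We call $w\in\partial_MD$ \emph{associated with} $\xi\in\partial^*D$ if some sequence in $D$ tends both to $\xi$ and, in the Martin topology, to $w$. The set of these $w$ is denoted by $\partial_M^\xi D$.

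\begin{thm}\label{t:finite}
Let $z_0\in\partial D$ be accessible from $D$. Suppose that, for some $R>0$, {\bf C1}$(z_0,R)$ holds and $\wh X$ satisfies {\bf F1}$(z_0,R)$. Then

\noindent (a) exactly one Martin boundary point is associated with $z_0$;

\noindent (b) its kernel $M_D(\cdot,z_0)$ is harmonic with respect to $X^D$;

\noindent (c) this kernel is minimal.
\end{thm}

\begin{thm}\label{t:infinite}
Let $D$ be unbounded and let $\infty$ be accessible from $D$. Suppose that, for some $z_0\in\X$ and $R>0$, {\bf C2}$(z_0,R)$ holds and $\wh X$ satisfies {\bf F2}$(z_0,R)$. Then (a), (b) and (c) hold at the point $\infty$.
\end{thm}

\begin{corollary}\label{c:global}
(a) Two different points of $\partial^*D$ at which these theorems apply are associated with different Martin boundary points.

\noindent
(b) If the theorems apply at every point of $\partial^*D$, then $\partial_MD$ is homeomorphic to $\partial^*D$. Moreover, each non-negative harmonic function of $X^D$ equals $\int_{\partial^*D}M_D(\cdot,\xi)\,\mu(d\xi)$ for a unique finite measure $\mu$.
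\end{corollary}

Theorems \ref{t:finite} and \ref{t:infinite} contain Theorems 1.1 and 1.3 of \cite{KSV}. There, part (b) also requires off-diagonal bounds on $G_D$. Part (c) further requires \textbf{F1} or \textbf{F2} for $X$, and the decay of $G_D$ at regular boundary points and at infinity. None of these conditions is needed here.

We now describe the proof and its sources. Let $\sK$ be the cone of non-negative functions on $D$ that are regular harmonic in the part of $D$ outside each closed neighborhood of $\xi$. Accessibility puts every Martin kernel at $\xi$ into $\sK$. The estimate behind this, Lemma \ref{l:ui}, is adapted from the proof of part (b) in \cite{KSV}, with domination by a Green function in place of boundedness. Next, Hunt's switching identity transfers the boundary Harnack principle from the pole of $G_D$ to the whole cone, so that all non-zero members of $\sK$ are comparable. Finally, subtracting from one member the largest possible multiple of another shows that they are proportional. This last device is classical for the Laplacian; see the treatment of kernel functions by Hunt and Wheeden \cite{HW}, Kemper \cite{Kem}, Ancona \cite{Anc} and Aikawa \cite{Aik}.

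Oscillation reduction is delicate for jump processes because the differences it produces are non-negative only near $\xi$. Our single subtraction is made in the other variable and on all of $D$, so positivity is never lost.

Organization of the paper: Section \ref{s:est} recalls standard facts and proves the estimates at $\xi$. Section \ref{s:martin} determines $\sK$ and deduces the results above.

Notation: We abbreviate $G=G_D$ and $M=M_D$. Functions are Borel and vanish at the cemetery, which is also the value of $X_\infty$. The relation $f\asymp g$ means $c^{-1}g\le f\le cg$ for a constant $c\ge1$.

\section{Estimates under the accessibility assumption}\label{s:est}

\subsection{Standard facts}

The killed processes $X^D$ and $\wh X^D$ are in duality \cite{G71}. Hunt's switching identity \cite[VI.(1.16)]{BG} for this pair states that, for every open $W\subset D$,
\begin{equation}\label{e:switch}
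\E_x\,G(X_{\tau_W},y)=\wh\E_y\,G(x,\wh X_{\wh\tau_W}),\qquad x,y\in D.
\end{equation}
Hence $G(\cdot,y)$ is regular harmonic in $W$ when $y\notin\ol W$, and $G(x,\cdot)$ is regular harmonic in $W$ for $\wh X$ when $x\notin\ol W$. Taking for $W$ a small ball around $y$, and using the dual of \eqref{e:exit} with $\wh j>0$, we see that $G(x,y)>0$ for distinct $x,y\in D$.

Let $(P^D_t)$ be the semigroup of $X^D$. A function $h\ge0$ on $D$ is \emph{excessive} if $P^D_th\uparrow h$ as $t\downarrow0$. In that case $\E_xh(X_{\tau_W})\le h(x)$ for all open $W\subset D$ and $x \in D$. The functions $G(\cdot,y)$ are excessive. The next lemma is textbook material (see \cite{BG, CW}), and we include its short proof.

\begin{lemma}\label{l:standard}
(a) If open sets $W_n$ increase to $D$, then $\tau_{W_n}\uparrow\tau_D$ a.s.

\noindent
(b) Non-negative harmonic functions of $X^D$ are excessive.

\noindent
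(c) If $h$ is excessive, then $Gf_i\uparrow h$ for some functions $f_i\ge0$.
\end{lemma}

\pf (a) Let $T=\lim_n\tau_{W_n}$. On $\{T<\tau_D\}$, quasi-left continuity gives $X_{\tau_{W_n}}\to X_T\in D$. This is impossible, because $X_{\tau_{W_n}}\notin W_n$.

(b) Let $h$ be harmonic, and let $W\ni x$ be open with compact closure in $D$. By the Markov property, $\E_x[h(X_t);t<\tau_W]=\E_x[h(X_{\tau_W});t<\tau_W]$, which increases to $h(x)$ as $t\downarrow0$. Now let $W\uparrow D$ and use (a).

(c) Take $g\ge0$ with $0<Gg<\infty$. Put $h_i=\min(h,iGg)$ and $f_i=i(h_i-P^D_{1/i}h_i)$. Since $P^D_th_i\to0$ as $t\to\infty$, we have $Gf_i=i\int_0^{1/i}P^D_th_i\,dt$, and this increases to $h$. \qed

\subsection{Estimates at the boundary point}

From now on, $\xi=z_0$ under the assumptions of Theorem \ref{t:finite}, and $\xi=\infty$ under those of Theorem \ref{t:infinite}. For $n\ge0$ we define neighborhoods $V_n$ of $\xi$, and two functions $a$ and $b$, by the following table.
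$$
\begin{array}{c|c|c|c|c|c}
\xi & r_0 & r_n & V_n & a(x) & b(y)\\ \hline
z_0 & r_0<\min(R,d(x_0,z_0)) & 16^{-n}r_0 & B(z_0,r_n) & j(x,z_0) & 1\\
\infty & r_0>\max(R,d(x_0,z_0)) & 16^{n}r_0 & \X\setminus\ol B(z_0,r_n) & 1 & j(z_0,y)
\end{array}
$$
In both cases $\ol V_{n+1}\subset V_n$. The open sets $U_n:=D\setminus\ol V_n$ contain $x_0$ and increase to $D$. Accessibility of $\xi$ gives $Ga(x_0)=\infty$. After the next lemma the two cases need not be distinguished.

\begin{lemma}\label{l:two}
There is a constant $C\ge1$ such that, for all $n\ge0$ and $x\in D\setminus V_n$,
\begin{align}
C^{-1}a(x)b(y)\le j(x,y)&\le C\,a(x)b(y), && y\in V_{n+1},\label{e:J}\\
M(x,y)&\le C\,M(x,y'), && y,y'\in D\cap V_{n+1}.\label{e:B}
\end{align}
\end{lemma}

\pf For \eqref{e:J}, use the second relation in \eqref{e:C} with radii $r_{n+1}$ and $r_n$ if $\xi=z_0$. Use the first one with radii $2r_n$ and $r_{n+1}$ if $\xi=\infty$.

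For \eqref{e:B}, let $W=D\cap B(z_0,r_n/2)$ if $\xi=z_0$, and $W=D\setminus\ol B(z_0,2r_n)$ if $\xi=\infty$. Since $\ol W\subset V_n$, the function $G(x,\cdot)$ is regular harmonic in $W$ for $\wh X$, and it vanishes off $D$. So \textbf{F1} with $r=r_n/2$, or \textbf{F2} with $r=2r_n$, gives
$$
G(x,y)\asymp\Lambda_n(x)\,s_n(y),\qquad x\in D\setminus V_n,\ y\in D\cap V_{n+1},
$$
for some functions $\Lambda_n$ and $s_n$, with constants independent of $n$. (If $G(x,x)=\infty$, truncate $G(x,\cdot)$ off $W$, extend it harmonically to $W$, and use monotone convergence.) Both factors are positive and finite, because $G(x,y)$ is. Thus $M(x,y)\asymp\Lambda_n(x)/\Lambda_n(x_0)$, and the right-hand side does not depend on $y$. \qed

Write $\tau_n=\tau_{U_n}$, $\omega_n^x=\P_x(X_{\tau_n}\in\cdot\,)$ and $H_nf(x)=\int f\,d\omega^x_n$. By \eqref{e:switch},
\begin{equation}\label{e:mean}
\int M(\cdot,y)\,d\omega_n^x=M(x,y)<\infty,\qquad x\in U_n,\ y\in D\cap V_n.
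\end{equation}
The next lemma is the only place where accessibility is used.

\begin{lemma}\label{l:ui}
Let $x\in U_n$, and let $y_i\in D\cap V_n$ tend to $\xi$. Then the functions $M(\cdot,y_i)$ are uniformly integrable with respect to $\omega_n^x$.
\end{lemma}

\pf Put $p_k(v)=\E_v\int_0^{\tau_k}a(X_t)\,dt$. By \eqref{e:exit} and \eqref{e:J}, for all $k\ge0$ and $v\in U_k$,
$$
C^{-1}p_k(v)\,b(y)\,m(dy)\le\omega_k^v(dy)\le C\,p_k(v)\,b(y)\,m(dy)\qquad\text{on }V_{k+1}.
$$
The lower bound shows that $p_k(v)<\infty$. On the other hand, $p_k(x_0)\uparrow Ga(x_0)=\infty$ by Lemma \ref{l:standard}(a). Hence, for $k\ge n$,
$$
\omega_n^x\le\varepsilon_k\,\omega_k^{x_0}\quad\text{on }V_{k+1},\qquad\text{where }\ \varepsilon_k:=C^2\,\frac{p_n(x)}{p_k(x_0)}\to0.
$$
Fix $k\ge n$ and $y'\in D\cap V_{k+2}$. All but finitely many $y_i$ lie in $V_{k+2}$. For those, \eqref{e:mean} and \eqref{e:B} give
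$$
\int_{V_{k+1}}M(\cdot,y_i)\,d\omega_n^x\le\varepsilon_kM(x_0,y_i)=\varepsilon_k,
\qquad M(\cdot,y_i)\le CM(\cdot,y')\ \text{ off }V_{k+1}.
$$
By \eqref{e:mean}, $M(\cdot,y')$ and each $M(\cdot,y_i)$ are $\omega_n^x$-integrable. Since $\varepsilon_k$ is arbitrarily small, the lemma follows. \qed

\section{Martin boundary for accessible points}\label{s:martin}

We use only the following defining properties of the Martin compactification; see \cite[Theorem 3]{KW}, \cite[Section 3]{KSV} and Remark \ref{r:vague} below.
\begin{description}
\item{(M1)} $D\cup\partial_MD$ is a compact metric space containing $D$, with its own topology, as a dense open subset.
\item{(M2)} Each $w\in\partial_MD$ has an excessive kernel $M_w=M(\cdot,w)$, and $M(x,y)\to M_w(x)$ for every $x\in D$ as $D\ni y\to w$.
\item{(M3)} Different points of $\partial_MD$ have different kernels.
\end{description}
By (M1), every sequence in $D$ that tends to $\xi$ has a subsequence converging to a point of $\partial_MD$. So $\partial^\xi_MD$ is not empty.

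Define
$$
\sK:=\big\{h:D\to[0,\infty)\ :\ H_nh=h\text{ on }U_n\text{ for every }n\ge0\big\}.
$$
Every compact subset of $D$ lies in some $U_n$. By the strong Markov property, the members of $\sK$ are therefore harmonic with respect to $X^D$, and hence excessive.

\begin{prop}\label{p:cone}
If $w\in\partial_M^\xi D$, then $M_w(x_0)=1$ and $\sK=\{\lambda M_w:\lambda\ge0\}$.
\end{prop}

\pf \emph{Step 1: $M_w\in\sK$.} Let $y_i\in D$ tend both to $\xi$ and to $w$. By (M2), $M_w(x_0)=1$. Put $y_i$ for either of the two poles in \eqref{e:B} and let $i\to\infty$. This gives, for $x\in D\setminus V_n$,
\begin{equation}\label{e:comp}
C^{-1}M_w(x)\,G(x_0,y)\le G(x,y)\le C\,M_w(x)\,G(x_0,y),\qquad y\in D\cap V_{n+1}.
\end{equation}
In particular $0<M_w<\infty$ on $D$. By Lemma \ref{l:ui} we may pass to the limit along $(y_i)$ in \eqref{e:mean}. Thus $H_nM_w=M_w$ on $U_n$.

\smallskip
\emph{Step 2: every $h\in\sK$ satisfies}
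\begin{equation}\label{e:key}
C^{-1}h(x_0)\,M_w\le h\le C\,h(x_0)\,M_w\qquad\text{\emph{on }}D.
\end{equation}
Fix $x\in D$, choose $n$ with $x\notin V_n$, and let $k=n+2$. For $f\ge0$, integrating \eqref{e:switch} against $f(y)\,m(dy)$ gives
$$
H_kGf=\int G(\cdot,v)\,\mu(dv),\qquad\text{where }\ \mu(A):=\int_D\wh\P_y\big(\wh X_{\wh\tau_k}\in A\cap D\big)f(y)\,m(dy).
$$
The measure $\mu$ is carried by $D\setminus U_k\subset D\cap V_{n+1}$. So we may integrate \eqref{e:comp} against $\mu$, and we obtain
$$
C^{-1}M_w(x)\,H_kGf(x_0)\le H_kGf(x)\le C\,M_w(x)\,H_kGf(x_0).
$$
By Lemma \ref{l:standard}(c), choose $f_i\ge0$ with $Gf_i\uparrow h$. Then $H_kGf_i\uparrow H_kh$, and $H_kh=h$ at the points $x,x_0\in U_k$. This proves \eqref{e:key}.

\smallskip
\emph{Step 3: subtraction.} Given $h\in\sK$, let $\lambda=\inf_D(h/M_w)$ and $u=h-\lambda M_w$. Then $u\ge0$, so $u\in\sK$ by Step 1, and $\inf_D(u/M_w)=0$. The lower bound in \eqref{e:key}, applied to $u$, forces $u(x_0)=0$. The upper bound then gives $u\equiv0$. \qed

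\noindent
\textbf{Proof of Theorems \ref{t:finite} and \ref{t:infinite}.}
(a) If $w,w'\in\partial_M^\xi D$, then $M_w$ and $M_{w'}$ are proportional and equal to $1$ at $x_0$, by Proposition \ref{p:cone}. Hence $w=w'$ by (M3).

(b) The kernel $M_w$ belongs to $\sK$, so it is harmonic.

(c) Let $h$ be harmonic with $0\le h\le M_w$. By Lemma \ref{l:standard}(b), both $h$ and $M_w-h$ are excessive, so
$$
H_nh\le h\qquad\text{and}\qquad H_n(M_w-h)\le M_w-h.
$$
On $U_n$ these inequalities add up to the equality $H_nM_w=M_w$, so both are equalities there. Thus $h\in\sK$, and $h$ is a multiple of $M_w$. \qed

\noindent
\textbf{Proof of Corollary \ref{c:global}.}
(a) Suppose that $\xi\ne\xi'$ are both associated with $w$. Choose the corresponding neighborhoods so that $V_0\cap V_0'=\emptyset$. Take $A\subset D\cap V_1$ with $0<G\ind_A(x_0)<\infty$, and take $A'\subset D\cap V_1'$ likewise. Integrating \eqref{e:comp} over $A$ shows that $M_w$ is at most a constant times $G\ind_A$ on $D\setminus V_0$. The same holds with $A'$ on $D\setminus V_0'$. Hence $M_w\le c\,G\ind_{A\cup A'}$ on all of $D$, and
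$$
1=H_nM_w(x_0)\le c\,\E_{x_0}\int_{\tau_n}^{\tau_D}\ind_{A\cup A'}(X_t)\,dt .
$$
The right-hand side tends to $0$ by Lemma \ref{l:standard}(a), a contradiction.

(b) Let $\Xi:D\cup\partial^*D\to D\cup\partial_MD$ be the identity on $D$, and let it send each $\xi\in\partial^*D$ to its associated point. By uniqueness and (M1), $\Xi(y)\to\Xi(\xi)$ as $D\ni y\to\xi$. Since $D$ is dense, $\Xi$ is continuous. It is injective by (a), and it is onto because its range is compact and contains $D$. So it is a homeomorphism, and every point of $\partial_MD$ is minimal. The last assertion is now \cite[Theorem 4]{KW}, which represents each non-negative harmonic function by a unique finite measure on the minimal Martin boundary. \qed

\begin{remark}\label{r:vague}{\rm
We have stated (M2) with pointwise convergence, as in \cite{KSV}. The Martin topology is often defined by requiring only that $\int\varphi M(\cdot,y)\,dm\to\int\varphi M_w\,dm$ for $\varphi\in C_c(D)$. For sequences $y_i\to\xi$, the only ones to which we applied (M2), this weaker convergence implies the pointwise one.

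Indeed, let $x\in U_n$, assume $y_i\in V_{n+1}$, and put $h_i=M(\cdot,y_i)$. Let $(Q_t)$ be the semigroup of $X^{U_n}$. By Assumption \textbf{A}, $Q_t(x,\cdot)\ll m$. By \eqref{e:B}, all the $h_i$ are dominated on $U_n$ by $Ch_1$, which is locally $m$-integrable and $Q_t(x,\cdot)$-integrable. Hence $Q_th_i(x)\to Q_tM_w(x)$ for each $t>0$. Now let $t\downarrow0$. By Lemma \ref{l:ui},
$$
h_i(x)-Q_th_i(x)=\E_x[h_i(X_{\tau_n});\tau_n\le t]\to0\qquad\text{uniformly in }i,
$$
while $Q_tM_w(x)\to M_w(x)$ because $M_w$ is excessive. Therefore $h_i(x)\to M_w(x)$, and the theorems hold under either definition.
}\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Aik} H. Aikawa, Boundary Harnack principle and Martin boundary for a uniform domain. {\it J. Math. Soc. Japan} {\bf 53} (2001), 119--145.

\bibitem{Anc} A. Ancona, Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien. {\it Ann. Inst. Fourier} {\bf 28} (1978), 169--213.

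\bibitem{BG} R. M. Blumenthal and R. K. Getoor, {\it Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem{B97} K. Bogdan, The boundary Harnack principle for the fractional Laplacian. {\it Studia Math.} {\bf 123} (1997), 43--80.

\bibitem{B99} K. Bogdan, Representation of $\alpha$-harmonic functions in Lipschitz domains. {\it Hiroshima Math. J.} {\bf 29} (1999), 227--243.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. {\it Probab. Theory Related Fields} {\bf 140} (2008), 345--381.

\bibitem{BKuK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 477--517.

\bibitem{CS} Z.-Q. Chen and R. Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes. {\it J. Funct. Anal.} {\bf 159} (1998), 267--294.

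\bibitem{CW} K. L. Chung and J. B. Walsh, {\it Markov Processes, Brownian Motion, and Time Symmetry}, 2nd ed. Springer, 2005.

\bibitem{G71} R. K. Getoor, Multiplicative functionals of dual processes. {\it Ann. Inst. Fourier} {\bf 21} (1971), 43--83.

\bibitem{HW} R. A. Hunt and R. L. Wheeden, Positive harmonic functions on Lipschitz domains. {\it Trans. Amer. Math. Soc.} {\bf 147} (1970), 507--527.

\bibitem{JK} T. Juszczyszyn and M. Kwa\'snicki, Martin kernels for Markov processes with jumps. arXiv:1509.05677.

\bibitem{Kem} J. T. Kemper, A boundary Harnack principle for Lipschitz domains and the principle of positive singularities. {\it Comm. Pure Appl. Math.} {\bf 25} (1972), 247--255.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Accessibility, Martin boundary and minimal thinness for Feller processes in metric measure spaces. arXiv:1510.04571.

\bibitem{KSV1} P. Kim, R. Song and Z. Vondra\v{c}ek, Scale invariant boundary Harnack principle at infinity for Feller processes. arXiv:1510.04569.

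\bibitem{KSV3} P. Kim, R. Song and Z. Vondra\v{c}ek, Martin boundary of unbounded sets for purely discontinuous Feller processes. arXiv:1510.04574.

\bibitem{KW} H. Kunita and T. Watanabe, Markov processes and Martin boundaries I. {\it Illinois J. Math.} {\bf 9} (1965), 485--526.

\bibitem{SW} R. Song and J.-M. Wu, Boundary Harnack principle for symmetric stable processes. {\it J. Funct. Anal.} {\bf 168} (1999), 403--427.

\end{thebibliography}

\end{document}
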